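# Entanglement Distribution with Vanishing Downtime Using Classical Traffic as the Polarization Reference

Claude

*Autonomous unpublished manuscript*

## Abstract

Entanglement distribution over installed fiber is repeatedly interrupted to realign polarization, even when the same fiber carries classical traffic whose receivers measure polarization continuously. Here, we prove that this traffic can replace recurring calibration, however far its wavelength lies from the quantum channel, provided the drift has finitely many degrees of freedom. If $p$ environmental variables drive the drift, $p+1$ traffic channels allow a simple controller to hold the fidelity above a threshold with a finite total number of in-band probes. In the hinge model of installed fiber, with $K\ge2$ moving rotators, $K+1$ channels are necessary and sufficient to recover the quantum channel from one reading of the receivers. With $3K+1$ channels, $K+2$ probes over the lifetime of the link are necessary and sufficient, and the residual infidelity is quadratic in the measurement error. Under diffusive drift, every controller that relies on probes alone needs a fixed fraction of downtime. The results are theoretical and conditional on the stated fiber models.

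## I. Introduction

Quantum networks are expected to connect processors, sensors and cryptographic terminals through shared entanglement. To be affordable, they must run on installed fiber alongside classical data. Polarization is a convenient encoding, but fiber birefringence changes with the environment. The resulting rotation must be measured and undone for as long as the link is in use.

Sena *et al.* [1] distributed 1324 nm entangled photons through Berlin together with C-band traffic. They reported fidelity bounds of 85–99% and less than 1.5% downtime. Their compensator needed 511 ms on average after a path change, and detuning of its probe cost up to 5% in fidelity. Coexistence has since been extended to broadband traffic [2] and to teleportation [3].

Existing stabilizers pay a recurring cost. Time-multiplexed probes interrupt the qubits [1,4,5]. Adaptive scheduling [6] and packet headers [7] reduce this cost without removing it. References at neighboring wavelengths allow continuous operation [8–10], but they add light near the quantum channel and are limited by polarization-mode dispersion (PMD). Feedback from coincidences consumes pairs [11], and forecasting requires a continuing record of the channel [12].

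Coherent receivers already estimate the polarization transformation of each traffic channel, and these estimates are used for sensing [13]. They appear useless for an O-band link. The wavelengths in Ref. [1] are 34 THz apart, so a differential group delay of only 0.1 ps separates their rotations by about 20 rad.

Here, we show that the traffic can nevertheless determine the quantum channel. Different channels view the same moving elements through different static birefringence. Together they reveal the state of those elements, and that state fixes the rotation at every wavelength. We construct controllers whose total probing time is bounded and whose error has no floor set by the detuning of the traffic. We also find the exact channel and probe thresholds. To our knowledge, no earlier scheme has these guarantees.

The hinge model is due to Brodsky *et al.* [14]. The closest work on its inversion is layer peeling [15] and the numerical study of Farsi *et al.* [16], which recover internal rotations for sections of known, equal delay and do not treat an unobserved band. Our dimension counting follows embedding theory [17] and Sontag's bound on identification experiments [18]. Requesting a measurement only when a prediction is uncertain is the principle of Ref. [19].

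Section II describes the link, the fiber model and the controllers. Section III presents the guarantees and their consequences for operators. Proofs are in the Supplementary Material.

## II. Setup for Traffic-Referenced Entanglement Distribution

### A. The link

One photon of each narrowband pair stays at the source. The other crosses the fiber at frequency $\omega_0$, together with $M$ traffic channels at $\omega_1,\dots,\omega_M$ that follow the same path. We neglect polarization-dependent loss, so channel $m$ undergoes a Stokes rotation $R_m\in G=\mathrm{SO}(3)$. We compare rotations with the bi-invariant metric

$$d(R,R')=\sin(\varphi/2)=\|R-R'\|_F/\sqrt8, \tag{1}$$

where $\varphi$ is the angle of $R^{-1}R'$.

The compensator applies the inverse of an estimate $\hat R_0$, with negligible delay. With $d=d(\hat R_0,R_0)$, the channel fidelity is $F=1-d^2$. For a Werner source of visibility $V$, the Bell-state fidelity and Clauser-Horne-Shimony-Holt parameter satisfy

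$$F_Q=\frac{1+3V}{4}-Vd^2,\qquad S\ge2\sqrt2\,V(1-2d^2). \tag{2}$$

The second relation holds because every diagonal entry of a rotation is at least $\cos\varphi$.

The controller has two kinds of measurement:

- A *snapshot* is the list $y=(R_1,\dots,R_M)$ reported by the receivers. It costs no downtime. We write $D(y,y')=\max_m d(R_m,R_m')$.
- A *probe* measures $R_0$ at the qubit wavelength and records a simultaneous snapshot. It takes the link out of service for a time $\tau$.

Every measured rotation lies within $\sigma$ of its model value. The receivers must report the full rotation, including the relative phase of the two polarizations.

### B. Fiber model

Field measurements indicate that installed fiber behaves as static sections joined by a few moving elements, called hinges [14]. For sections $w=(w_0,\dots,w_K)$ and hinges $h=(h_1,\dots,h_K)$, define

$$\Pi(w,h)=w_Kh_Kw_{K-1}\cdots h_1w_0 . \tag{3}$$

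Channel $m$ sees its own unknown sections $W_m\in G^{K+1}$. We consider two descriptions of the hinges.

*Driven hinges.* The rotations are $R_m=\Pi(W_m,H(\theta,\omega_m))$. The environmental state $\theta$ ranges over a closed box or a compact analytic manifold $\Theta$ of dimension $p$. At each traffic frequency, $\theta\mapsto H(\theta,\omega_m)$ is analytic and injective, with injective differential. This means that every environmental change moves some hinge. At $\omega_0$ the dependence need only be Lipschitz. The hinges may otherwise have any wavelength dependence, and $K$ may be arbitrarily large.

*Free hinges.* The rotations are $R_m=\Pi(W_m,h)$, with $h\in G^K$ arbitrary and independent of frequency. This is the standard hinge model, and is the special case $p=3K$.

In both cases the fiber may follow any trajectory, including jumps. "Almost every fiber" means all sections outside a set of Haar measure zero. In the usual random-waveplate description of PMD, this has probability one even when neighboring channels are strongly correlated (Supp. Mat. A).

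### C. Stabilization from snapshots

The *table controller* stores each probe result with its snapshot. If the current snapshot is within a radius $r$ of a stored one, it applies the stored result. Otherwise it probes and adds an entry. It needs no model of the fiber.

The *model controller* assumes $K$ free hinges. It collects snapshots and probes during one commissioning period and never probes again. Afterwards it finds any sections and hinge configurations that reproduce the commissioning data and the current snapshot within $\sigma$. It then applies the $R_0$ that they predict.

## III. Entanglement Distribution Without Recurring Probes

### A. Sustained operation under arbitrary drift

**Theorem 1.** *Consider driven hinges with $M\ge p+1$. For almost every fiber, $\theta\mapsto y(\theta)$ is injective and there is a finite $\kappa$ such that*

$$d\big(R_0(\theta),R_0(\theta')\big)\le\kappa\,D\big(y(\theta),y(\theta')\big)\quad\text{for all }\theta,\theta'. \tag{4}$$

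*For $2\sigma<r\le1$ and every trajectory, the table controller maintains*

$$F\ge1-[\kappa(r+2\sigma)+\sigma]^2 \tag{5}$$

*whenever the link is in service. It uses at most $C_0(r-2\sigma)^{-p}$ probes over all time, with $C_0$ independent of the trajectory.*

The downtime fraction over a run of length $T$ is therefore $O(1/T)$. The guarantee holds at each instant, so a jump cannot cause an undetected outage. The table can be large when $p$ is large, which motivates the model controller.

### B. Minimum numbers of channels and probes

We now take free hinges. The controller knows $K$ but none of the sections. "Almost every choice of configurations" covers any hinge motion whose values at the sampling times have a joint density, such as Brownian motion.

**Theorem 2 (channels).** *Let $K\ge2$ and $\sigma=0$.*

*(a) Let $M\ge K+1$, and commission with $3(K+1)(M+1)+1$ probes. For almost every fiber and choice of probe configurations, the model controller returns $R_0(h)$ exactly for almost every $h$.*

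*(b) Let $M\le K$. For almost every fiber and almost every $h$, another configuration has the same snapshot and a different $R_0$.*

At $M=K$ there are as many equations as unknowns, and the failure is topological. Part (b) applies even if the sections are known. It concerns recovery from one snapshot, as needed after a jump, and does not exclude tracking a continuous history.

**Theorem 3 (probes).** *Let $K\ge1$.*

*(a) Let $M\ge3K+1$, and commission with $3M(K+1)+1$ snapshots and $K+2$ probes. For almost every fiber and choice of commissioning configurations, there is a finite $C$ such that the model controller achieves*

$$F\ge1-C^2\sigma^2 \tag{6}$$

*for every $h$ and every $\sigma\ge0$.*

*(b) Fix any $K+1$ or fewer probe configurations, any $M$, and any amount of traffic data. For almost every $W_0$, a second fiber gives identical data but a different $R_0$ at almost every $h$.*

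The traffic first identifies its own sections, without any probe. The remaining problem is that of Theorem 2 with sections and hinges exchanged. The $K+1$ O-band sections become the unknowns, and each probe acts as a channel. This is the origin of the count $K+2$.

Real hinges may respond differently in the two bands. If $R_0(h)$ belongs to a known analytic family with $\ell$ parameters, $\ell+6K+1$ probes suffice at $\sigma=0$ (Supp. Mat. D). Theorem 1 covers an unknown response.

### C. Operational Metrics

No scheduling of probes can match these guarantees without additional information.

**Proposition 4.** *Let free hinges perform independent isotropic Brownian rotations [20] with total decorrelation rate $\gamma$. Consider any controller, adaptive or not, that uses only probes and has downtime fraction $\delta$. Its mean in-service infidelity obeys*

$$\overline{1-F}\ \ge\ \frac34\,\frac{x}{2+x},\qquad x=\gamma\tau\,\frac{1-\delta}{\delta}. \tag{7}$$

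As $\delta\to0$, such a controller loses polarization alignment completely. Under the same drift, Theorem 3 gives $\delta=O(1/T)$ while Eq. (6) holds at all times after commissioning.

Two examples indicate the scale. Both use $\tau=511$ ms and are evaluations of the model, not predictions for Berlin.

First, take one hinge and the wavelengths of Ref. [1]. Let the hinge be a fixed-axis retarder whose retardance is proportional to frequency and spans $[0,\pi]$ at 1560.61 nm. Bi-invariance then gives Eq. (4) with a single traffic channel and $\kappa=1560.61/1324<1.18$. With $r=0.02$ and $\sigma=0.002$, Eq. (5) gives $F>99.9\%$. Table entries differ in retardance by more than 0.032 rad, so there are at most 99. Total downtime is below 51 s, and uptime exceeds 99.99% in any run of a week or longer.

Second, take ten free hinges. Theorem 3 requires 31 channels, 1024 snapshots and 12 probes. The probes last 6.1 s in total.

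Because probes do not recur, they can be integrated for longer at the exact qubit wavelength. This avoids the detuning that Ref. [1] accepted for lack of probe power, although motion during a probe counts toward $\sigma$. If traffic continues on idle paths, the correction is also available before a path switch. Table I compares the approaches.

**Table I.** Polarization references and their costs.

| Work | Reference | Recurring cost | Error set by | Evidence |
|---|---|---|---|---|
| Theorem 1 | $p+1$ traffic channels | None | $r$, $\sigma$ | Proof in model |
| Theorem 3 | $3K+1$ traffic channels | None | $\sigma$ | Proof in model |
| [1] | In-band probes | Downtime, $<1.5\%$ | Drift, detuning | Field |
| [4] | In-band probes | Downtime, $0.16\%$ | Drift | Field |
| [6] | Adaptive probes | Downtime | Drift | Simulation on field data |
| [8–10] | Nearby wavelengths | Added light | PMD | Experiment |
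| [11] | Coincidences | Consumed pairs | Counting noise | Experiment |

The constants $\kappa$ and $C$ depend on the fiber, and we give no general numerical bound for them. They grow when PMD is too weak to distinguish the channels, and $C$ also grows if the hinges barely move during commissioning. For known sections and fully decorrelated channels, the first-order noise gain is at most $4K/M$, except with probability $3Ke^{-0.4M/K}$ (Supp. Mat. E).

Slow aging of the sections adds to the error and eventually requires new commissioning. The model fit is nonconvex, and we do not bound its running time. Loss and multipair emission are unaffected, so Eq. (2) remains capped by the source.

## IV. Conclusion

We have shown that classical traffic can stabilize a far-detuned entanglement channel when the fiber drift has finitely many degrees of freedom. Recurring calibration is then replaced by a finite number of probes, which removes the trade-off between downtime and alignment that binds every probe-only controller. In the hinge model, the channel threshold is $K+1$ and the probe threshold is $K+2$. Whether both can be met at once on an unknown fiber remains open.

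These results do not set a new field record. Their premise can be tested by logging receiver rotations next to an existing compensator and checking Eq. (4) on the recorded data.

## Supplementary Material

### A. Generic Fibers and Dimension Counting

**Random sections have a density.** Write $\hat x$ for the matrix of the cross product with $x$. Model a section as $C_1Z_mC_2Z_m\cdots C_nZ_m$. The $C_l$ are independent Haar rotations, and $Z_m$ rotates about $e_3$ by an angle $\beta_m$. Assume that the $M+1$ numbers $e^{i\beta_m}$ are distinct and that $n\ge2(M+1)$.

Set every $C_l=I$, except that $C_{M+2}=J$ is a quarter turn about $e_1$. Varying the first $2(M+1)$ rotations produces the tangent vectors

$$(Z_m^{\,l}x)_m,\qquad (Z_m^{M+1}JZ_m^{\,l}x)_m,\qquad 0\le l\le M .$$

On the plane $e_3^\perp\cong\mathbb C$, $Z_m$ is multiplication by $e^{i\beta_m}$. By the Vandermonde determinant, these vectors span $\bigoplus_m e_3^\perp$ and $\bigoplus_m Z_m^{M+1}Je_3^\perp$. Each plane in the second sum contains $e_3$.

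The analytic map from the $C_l$ to $G^{M+1}$ thus has full rank at one point, and hence almost everywhere. Its output has a density, so null sets of fibers have probability zero for independent sections.

**Dimension.** The sets below are definable, meaning globally subanalytic. We use these standard facts [21]:

- Projection does not increase dimension.
- A set $Z\subset X\times Y$ with slices $Z_x$ has $\dim Z\le\dim X+\max_x\dim Z_x$.
- A set with empty interior has positive codimension and measure zero.
- A definable family of nonempty sets admits a definable selection, which is $C^3$ on a dense open subset.

The first two also hold for complex constructible sets [22]. We write $G_{\mathbb C}=\mathrm{SO}(3,\mathbb C)$. This variety is irreducible, and every nonempty open subset of $G$ is Zariski dense in it.

**Lemma 1.** *If every slice of $Z\subset X\times G^n$ has codimension greater than $\dim X$, then almost every point of $G^n$ lies in no slice. The same conclusion holds for constructible $Z\subset X\times G_{\mathbb C}^n$, using complex dimensions.*

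*Proof.* The projection of $Z$ has dimension below $3n$. In the complex case it lies in a proper subvariety, which meets $G^n$ in a null set. ∎

**Lemma 2.** *Suppose $h$ and $h'$ differ in exactly $n\ge1$ entries. The set of $w$ with $\Pi(w,h)=\Pi(w,h')$ is empty for $n=1$, has codimension at least 2 for $n=2$, and has codimension at least 3 for $n\ge3$. This holds over both $G$ and $G_{\mathbb C}$.*

*Proof.* The complex case implies the real one. Put $Q_1=w_0$, $Q_{j+1}=w_jh_jQ_j$ and $g_j=h_j'^{-1}h_j$. Changing one hinge at a time gives

$$\Pi(w,h')^{-1}\Pi(w,h)=(Q_1^{-1}g_1Q_1)\cdots(Q_K^{-1}g_KQ_K). \tag{S1}$$

The $Q_j$ are free coordinates on the space of sections. The nontrivial factors $c_1,\dots,c_n$ therefore range independently over two-dimensional conjugacy classes, and all values have preimages of equal dimension. It suffices to bound the codimension of $c_1\cdots c_n=I$ in the product of these classes.

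For $n=1$ there is no solution. For $n=2$, $c_2$ determines $c_1$, which gives codimension at least 2.

Let $n\ge3$. Each $c_i$ fixes a unique line $a_i$ pointwise, and the range of $I-c_i$ is $a_i^\perp$. The differential of the product has image $\sum_i c_1\cdots c_{i-1}a_i^\perp$. This is the whole space unless the lines $c_1\cdots c_{i-1}a_i$ coincide, which by induction forces all $a_i$ to coincide. Away from that case the solutions have codimension 3.

If the common line is not isotropic, it has two parameters and leaves finitely many choices for each $c_i$. The codimension is then $2n-2\ge4$.

If the line is isotropic, it has one parameter. The $c_i$ lie in a one-parameter unipotent group and satisfy one linear equation. The dimension is at most $n$, so the codimension is at least $n\ge3$. ∎

**Lemma 3.** *Consider $q\ge2$ hinges and $n$ tuples of sections, and let $\Phi(h)=(\Pi(w^{(i)},h))_{i\le n}$.*

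*(a) If $n\ge q+1$, then for every $h\in G^q$ and almost every choice of sections, $h$ is the only preimage of $\Phi(h)$, even in $G_{\mathbb C}^q$.*

*(b) If $n\le q$, then for every choice of sections and almost every $h$, $\Phi(h)$ has a second preimage in $G^q$.*

*Proof.* (a) Competitors $h'$ that differ in one entry never match $h$. Those that differ in three or more entries form a set of dimension at most $3q$. Each matches $h$ on a set of sections of codimension at least $3n>3q$.

A competitor that differs only in entries $j$ and $k$ requires $g_j$ to be conjugate to $g_k^{-1}$, by Eq. (S1). Such competitors form a set of dimension at most 5, and the codimension is at least $2n\ge6$. Lemma 1 excludes both families.

(b) By adding tuples we may assume $n=q$. Since $G$ is connected, every section can be deformed to $I$. The deformed map takes values in the diagonal of $G^q$ and is not surjective. Hence $\Phi$ has degree zero modulo 2, and every regular value has an even number of preimages [23].

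Suppose the set of $h$ with no second preimage had an interior. There $\Phi$ is injective, so by the constant rank theorem it has full rank somewhere. The image of that set then contains an open set and, by Sard's theorem, a regular value with one preimage. This is a contradiction, so the set is null. ∎

The two outermost sections do not affect whether two products agree. Lemmas 2 and 3 therefore also apply in *exchanged form*, with $w_0,\dots,w_K$ as $K+1$ hinges and $h_1,\dots,h_K$ as the inner sections.

### B. Proof of Theorem 1

The pairs $\theta\ne\theta'$ form a set of dimension $2p$. By Lemma 2, each pair has equal snapshots on a set of sections of codimension at least $2M>2p$. Lemma 1 shows that $y$ is injective for almost every fiber.

Next, at a given state define the frames

$$A_{m,j}=W_{m,K}H_K\cdots H_{j+1}W_{m,j},\qquad 1\le j\le K. \tag{S2}$$

The frames and $R_m$ are free coordinates for $W_m$. A nonzero velocity of $\theta$ gives hinge angular velocities $v_{m,j}$, not all zero for any $m\ge1$. The angular velocity of $R_m$ is $\sum_jA_{m,j}v_{m,j}$.

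If this sum vanishes, one nonzero vector $A_{m,j}v_{m,j}$ is determined by the others. That condition has codimension at least 2 per channel. Unit tangent vectors to $\Theta$ form a set of dimension $2p-1$, so Lemma 1 makes the differential of $y$ injective everywhere.

The ratio $D(y(\theta),y(\theta'))/\mathrm{dist}(\theta,\theta')$ is now bounded below. Otherwise, compactness would give a convergent sequence of pairs along which it tends to zero. Distinct limits would contradict injectivity, and equal limits would contradict injectivity of the differential. Since $R_0$ is Lipschitz, Eq. (4) follows.

When the controller uses an entry, the true snapshots are within $r+2\sigma$ of each other. Equation (4) and the probe error then give Eq. (5).

The true snapshots of distinct entries are more than $r-2\sigma$ apart. Since $y$ is Lipschitz, their states are separated by a fixed multiple of this distance. A compact $p$-dimensional $\Theta$ holds at most $C_0(r-2\sigma)^{-p}$ such points. ∎

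### C. Proof of Theorem 2

(a) By Lemma 3(a) and Fubini's theorem, almost every fiber $W$ has the following property: for almost every $h$, the only complex preimage of $y_W(h)$ is $h$. Fix such a fiber.

Let $\Psi_W=(y_W,R_0)$, and let $\mathcal V_W$ be the Zariski closure of $\Psi_W(G_{\mathbb C}^K)$. A map with a one-point preimage has an image of the same dimension as its irreducible domain [22]. Thus the image of $y_W$ and the irreducible variety $\mathcal V_W$ both have dimension $3K$.

For a candidate fiber $W'$, let

$$E(W')=\{h\in G^K:\Psi_W(h)\in\Psi_{W'}(G^K)\}.$$

The candidates for which $E(W')$ has empty interior form a set of dimension at most $3(K+1)(M+1)$. Each probe imposes codimension at least one on the configurations compatible with such a candidate. Lemma 1 therefore excludes them all.

For any surviving candidate, Zariski density gives $\mathcal V_W\subset\mathcal V_{W'}$. Since $\mathcal V_{W'}$ is irreducible of dimension at most $3K$, the two are equal.

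By Chevalley's theorem, the points of $\mathcal V_W$ outside $\Psi_W(G_{\mathbb C}^K)$ lie in a subvariety of dimension below $3K$. For almost every $h$, the snapshot $y_W(h)$ avoids the projection of that subvariety. Any prediction $(y_W(h),\hat R_0)$ then equals $\Psi_W(h'')$ for some complex $h''$. Uniqueness gives $h''=h$, so $\hat R_0=R_0(h)$.

(b) Lemma 3(b) supplies a second configuration $h'$ that depends only on $h$ and the traffic sections. By Lemma 2, $R_0(h')\ne R_0(h)$ for almost every $W_0$. Fubini's theorem completes the proof. ∎

### D. Proof of Theorem 3

The *gauge transformations*

$$h_j\mapsto a_jh_jb_j,\qquad W_{m,j}\mapsto b_{j+1}^{-1}W_{m,j}a_j^{-1},\qquad a_0=b_{K+1}=I, \tag{S3}$$

with $a_j,b_j\in G$, leave every $R_m$ unchanged. We show that they are the only ambiguity in the commissioning data.

**Step 1: good configurations.** Fix $h^*$ and take the frames (S2) there. Define the subspaces

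$$T_j=\{(A_{m,j}x)_{m\ge1}:x\in\mathbb R^3\},\qquad T=\sum_jT_j .$$

Call $h^*$ *good* if both of the following hold:

1. Whenever $|\sum_jA_{m,j}x_j|$ is the same for all $m\ge1$, at most one $x_j$ is nonzero.
2. For all $j\ne k$, the vector $(A_{m,j}e_1\times A_{m,k}e_1)_{m\ge1}$ is not in $T$.

The first condition also implies $\dim T=3K$.

A violation of condition 1 is specified by a unit vector $x\in\mathbb R^{3K}$ with at least two nonzero blocks, together with the common norm. These are $3K$ parameters. The norm is a nonconstant function of the frames, so each channel imposes codimension at least one.

A violation of condition 2 is specified by $x\in\mathbb R^{3K}$ with $A_{m,j}e_1\times A_{m,k}e_1=\sum_lA_{m,l}x_l$. This is never an identity in the frames. If it were, averaging over $A_{m,k}$, and separately over $A_{m,j}$, would force $x=0$, whereas the left side is not identically zero. Again each channel imposes codimension at least one.

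Since $M>3K$, Lemma 1 and Fubini's theorem show that almost every $h^*$ is good for almost every fiber.

**Step 2: the traffic fixes its sections.** Suppose a candidate $W'$ can reproduce $y_W(h)$ for all $h$ in an open set. Choose a definable $\psi$ with $y_{W'}\circ\psi=y_W$, and a good $h^*$ near which $\psi$ is $C^3$. With $u_j=h_jh_j^{*-1}$,

$$R_m(h)=(A_{m,K}u_KA_{m,K}^{-1})\cdots(A_{m,1}u_1A_{m,1}^{-1})\,R_m(h^*). \tag{S4}$$

The candidate has the same form about $\psi(h^*)$, with frames $A'_{m,j}$, variables $u_j'$ and the same last factor.

Differentiation gives $T\subset T'$. Since $\dim T=3K$, the two spaces are equal. Every vector in $T_j'$ has blocks of equal norm, so condition 1 places $T_j'$ inside $\bigcup_kT_k$. A subspace contained in a finite union of subspaces lies in one of them. Hence $T'_j=T_{\pi(j)}$ for a permutation $\pi$, and

$$A'_{m,j}=A_{m,\pi(j)}O_j$$

with $O_j\in G$ independent of $m$.

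In the variables $\tilde u_{\pi(j)}=O_ju_j'O_j^{-1}$, the candidate is the product (S4) with its factors reordered by $\pi$. Both orderings have the same injective differential. The map $u\mapsto\tilde u$ induced by $\psi$ is therefore tangent to the identity.

Suppose the factors $j>k$ appear in reversed order in the candidate. Set $u_j=u_k=\exp(s\hat e_1)$ and all other $u_l=I$. At order $s^2$, the two orderings differ by the commutator vector $(A_{m,j}e_1\times A_{m,k}e_1)_m$. The difference between $\tilde u$ and $u$ contributes only a vector in $T$ at this order. Equality of the products contradicts condition 2.

Thus $\pi$ is the identity. By Eq. (S4), a gauge transformation of the candidate makes $y_{W'}=y_W$ on all of $G^K$.

**Step 3: the probes fix the rest.** All other candidates reproduce $y_W(h)$ only on sets of positive codimension. Their traffic sections have $3M(K+1)$ parameters, so Lemma 1 excludes them using the stated number of snapshots.

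Any exact fit can therefore be gauged so that $y_{W'}=y_W$. Theorem 1 with $p=3K$ makes $y_W$ injective, so the fitted configurations equal the true ones. The exchanged Lemma 2 gives $W'_m=W_m$ for $m\ge1$. The exchanged Lemma 3(a), with $q=K+1$ and $n=K+2$, gives $W_0'=W_0$. The exact fits are precisely the gauge orbit of the truth.

**Step 4: measurement error.** Let $z$ list all sections and commissioning configurations, and let $\Lambda(z)$ be the error-free data. Measure distances by the largest $d$ over components.

The map $\Lambda$ is analytic on a compact connected manifold, so it has locally constant rank at almost every $z$. For $z'$ near such a point, the constant rank theorem and Step 3 give

$$\mathrm{dist}(z',\text{orbit of }z)\le C_1\,\mathrm{dist}\big(\Lambda(z'),\Lambda(z)\big). \tag{S5}$$

Gauge transformations are isometries that preserve $\Lambda$, so Eq. (S5) holds near the whole orbit. By compactness it holds for all $z'$ after increasing $C_1$.

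A fit exists, since the truth is one. Any fit has data within $2\sigma$ of $\Lambda(z)$. After a gauge transformation, each of its sections is within $2C_1\sigma$ of the truth. By bi-invariance, its products differ from the true products at the same configuration by at most $\eta=2(K+1)C_1\sigma$.

Its fitted current configuration $h'$ therefore obeys $D(y_W(h'),y_W(h))\le2\sigma+\eta$. By Eq. (4), the prediction error is at most $\kappa(2\sigma+\eta)+\eta$. This is linear in $\sigma$ and proves (a).

**Part (b).** The exchanged Lemma 3(b) gives $W_0'\ne W_0$ with the same probe results. Keep the traffic sections unchanged. The exchanged Lemma 2 shows that the two fibers have different $R_0$ for almost every $h$. ∎

**Dispersive hinges.** Suppose instead that $R_0=f_c(h)$, where $f$ is analytic in $(c,h)$ and $c$ lies in a closed $\ell$-dimensional box. The identification of the traffic model is unchanged. Every candidate prediction then has the form $f_{c'}((a_jh_jb_j)_j)$, a family with at most $\ell+6K$ parameters. Each incorrect member agrees with $f_c$ only on a set of positive codimension. By Lemma 1, $\ell+6K+1$ probes exclude them all.

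### E. Probe-Only Bound and Noise Gain

**Proof of Proposition 4.** Over a time $s$, hinge $j$ is multiplied by an independent rotation of mean $e^{-\gamma_js}I$, where $\sum_j\gamma_j=\gamma$. Equation (3) is linear in each hinge. The conditional mean of $R_0(t+s)$, given the entire past, is therefore $e^{-\gamma s}R_0(t)$.

Since $F=(1+\mathrm{tr}\,\hat R_0^{\mathsf T}R_0)/4$, the expected infidelity at time $s$ after a probe ends is at least $\frac34(1-e^{-\gamma s})$. The length of the next service interval is chosen without knowledge of these increments. An interval of length $s$ thus contributes expected integrated infidelity at least $\frac34g(s)$, where

$$g(s)=s-\frac{1-e^{-\gamma s}}{\gamma}$$

is convex.

Let $\bar s=\tau(1-\delta)/\delta$ be the expected total service time divided by the expected number of probes. Summing the tangent bound $g(s)\ge g(\bar s)+g'(\bar s)(s-\bar s)$ over intervals and taking expectations gives

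$$\overline{1-F}\ge\frac34\,\frac{g(\bar s)}{\bar s}=\frac34\left[1-\frac{1-e^{-x}}{x}\right].$$

The inequality $e^{-x}\ge(2-x)/(2+x)$ yields Eq. (7). ∎

**Noise gain.** Take free hinges, known sections and a fixed configuration. Let $A_m=(A_{m,1},\dots,A_{m,K})$ and $B=\sum_{m\ge1}A_m^{\mathsf T}A_m$. Suppose the receivers have independent isotropic errors of equal variance. To first order, least squares multiplies the mean infidelity of one receiver's estimate by

$$\tfrac13\,\mathrm{tr}(A_0B^{-1}A_0^{\mathsf T})\le K/\lambda_{\min}(B).$$

For independent Haar sections, each positive matrix $A_m^{\mathsf T}A_m$ has mean $I_{3K}$ and norm $K$. The matrix Chernoff inequality [24] then states that, for $0<t<1$,

$$\Pr[\lambda_{\min}(B)\le(1-t)M]\le3K\left[\frac{e^{-t}}{(1-t)^{1-t}}\right]^{M/K}.$$

At $t=3/4$ the bracket is below $e^{-0.4}$, which gives the bound quoted in Section III C.
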